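\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\Top}{\mathsf{Top}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Online Facility Location with Submodular Norms:\\ A Short Deterministic Proof}
\author{Claude}
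\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Patton, Russo, and Singla studied online facility location with arbitrary opening costs and a submodular norm of the connection costs. They gave a randomized algorithm that pays $O(\log\rho)$ times the optimal opening cost plus $O(1)$ times the optimal connection cost, where $\rho$ is a parameter of the norm. We give a self-contained proof of this theorem using a different algorithm, whose analysis takes one page. It needs no randomness, no rounding of opening costs, and no separate treatment of the non-uniform case. With another value of its one parameter, the same argument gives a competitive ratio of $O(\log\rho/\log\log\rho)$, which is optimal for $\ell_p$, Top-$k$, and ordered norms.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

A facility location algorithm trades the price of its facilities against the distances that requests travel to reach them. The classical objective adds up these distances. One may instead care about the largest distance, the $k$ largest, or some other norm of the distance vector. Patton, Russo, and Singla \cite{PRS23} introduced a class of norms, the \emph{submodular norms}, for which the online problem still has a logarithmic guarantee.

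Their proof extends Meyerson's randomized algorithm \cite{Mey01}. It is short when all facilities have the same price, but general prices take considerably more work. Prices are rounded to powers of two, and each request samples a price level from a distribution truncated at an implicitly defined cap. The analysis uses a stopping time for each level in each ring around each optimal facility. It then compares the cost of some levels with the cost of all levels between consecutive stopping times. This leads us to ask:

\begin{quote}
\emph{Can general opening costs be handled directly, with no price levels at all?}
\end{quote}

We show that they can. Each request receives a budget, and nearby requests pool their unspent budgets to buy a facility. The analysis never compares the prices of two different locations.

\subsection{Norms and Submodularity}

We work on the non-negative orthant. Write $e_1,\dots,e_n$ for the standard basis, $\ones$ for the all-ones vector, and $\vee,\wedge$ for coordinatewise maximum and minimum.

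\begin{definition}[Monotone Norm]
A map $\|\cdot\|:\R^n_+\to\R_+$ is a \emph{monotone norm} if it is subadditive, positively homogeneous, non-decreasing in every coordinate, and zero only at the origin. It is \emph{symmetric} if permuting coordinates does not change its value. We set
\[
\rho:=\frac{\|\ones\|}{\min_i\|e_i\|}\ \ge\ 1 .
\]
\end{definition}

\begin{definition}[Submodular Norm \cite{PRS23}]
We call a monotone norm \emph{submodular} if $\|u\vee v\|+\|u\wedge v\|\le\|u\|+\|v\|$ for all $u,v\in\R^n_+$.
\end{definition}

Examples are the $\ell_p$ norm, with $\rho=n^{1/p}$, and the sum $\Top_k$ of the $k$ largest coordinates, with $\rho=k$. Ordered norms, which are non-negative combinations of the $\Top_k$, are also submodular. Logarithms are binary unless a base is shown, and $O(\log\rho)$ stands for $O(1+\log\rho)$.

\subsection{Results}

\paragraph*{Online Facility Location}
An instance consists of a metric space $(\cM,d)$, opening costs $f:\cM\to\R_+$, a monotone norm on $\R^n_+$, and requests $x_1,\dots,x_n\in\cM$ that are revealed one at a time. The algorithm serves $x_i$ irrevocably, either at an open facility or at one that it opens for this purpose. Let $F_i$ be the set of open facilities after step $i$, with $F_0=\emptyset$ and $d(x,\emptyset)=\infty$, and let $d_i:=d(x_i,F_i)$. Writing $f(F):=\sum_{q\in F}f(q)$ and $\bd:=(d_1,\dots,d_n)$, the algorithm pays
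\[
\ALG:=f(F_n)+\|\bd\| .
\]
We compare it with an arbitrary non-empty set $F^*\subseteq\cM$, for instance the offline optimum, whose distances are $d_i^*:=d(x_i,F^*)$. We take $\cM$ to be finite; Remark~\ref{rem:infinite} covers infinite spaces.

\begin{theorem}\label{thm:main}
For every $b\ge2$, there is a deterministic online algorithm such that, for every submodular norm and all opening costs,
\[
\ALG\ \le\ 4\lceil\log_b(2\rho)\rceil\cdot f(F^*)+4(2b+1)\cdot\|\bd^*\| .
\]
In particular, $b=2$ gives $\ALG\le4(\lceil\log\rho\rceil+1)\cdot f(F^*)+20\,\|\bd^*\|$.
\end{theorem}

The case $b=2$ is the main theorem of Patton, Russo, and Singla \cite[Theorem~1.8]{PRS23}, with a worst-case bound in place of a bound in expectation. Substituting $b=\sqrt{\log\rho}$ improves their competitive ratio.

\begin{corollary}\label{cor:tight}
For every submodular norm with $\rho\ge16$, online facility location has a deterministic $O(\log\rho/\log\log\rho)$-competitive algorithm.
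\end{corollary}

When all $\|e_i\|$ are equal, even randomized algorithms have ratio $\Omega(\log\rho/\log\log\rho)$ \cite[Theorem~B.2]{PRS23}. So Corollary~\ref{cor:tight} is optimal for $\ell_p$, $\Top_k$, and ordered norms. The consequence drawn in \cite{PRS23} for symmetric norms also becomes deterministic. Appendix~\ref{sec:omitted} includes their reduction for completeness.

\begin{corollary}\label{cor:sym}
For every symmetric norm, online facility location has a deterministic $O(\log\rho)$-competitive algorithm.
\end{corollary}

\subsection{Further Related Work}

Several ingredients of our proof come from earlier work. From \cite{PRS23} we take the idea of computing marginals on an auxiliary vector that dominates $\bd$. We also take their way of charging short-distance requests, including Lemma~\ref{lem:marginals}. What we replace is the opening rule and the entire long-distance analysis, which is where the difficulty of their proof lies.

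For the $\ell_1$ norm, Fotakis \cite{Fot08} obtained the optimal ratio $\Theta(\log n/\log\log n)$ with a deterministic algorithm, analyzed through a hierarchical decomposition of the optimal facilities and a potential function. His algorithm is the closest precursor of ours. It keeps a set of unsatisfied requests, and lets them pay for a facility once enough of them lie in a ball that is small compared with their distance to the open facilities. Raising a variable until a facility is paid for is the primal-dual idea of Jain and Vazirani \cite{JV01}; see \cite{Fot07,NW13} for online versions. Grouping requests by the scale of their online distance also appears in Umboh's analysis of rent-or-buy problems \cite{Umb15}.

Recent work on non-uniform opening costs concerns the $\ell_1$ objective under random arrivals \cite{PT26,GLR26}. Online covering and load balancing with general norms are studied in \cite{KMS24,KMPS25}. We know of no earlier proof of the theorem for submodular norms other than the original one.

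\paragraph*{Paper Outline.}
Section~\ref{sec:norms} proves the elementary facts about norms that we need. Section~\ref{sec:ofl} gives the algorithm and proves Theorem~\ref{thm:main}. Neither section relies on an outside result.

\section{Submodular Norms}\label{sec:norms}

For $u\in\R^n_+$ and $S\subseteq[n]$, let $u_S$ agree with $u$ on $S$ and vanish elsewhere. We abbreviate $u_{\le i}:=u_{[i]}$ and $u_{<i}:=u_{[i-1]}$. Monotonicity, homogeneity, and the triangle inequality give the following at once.

\begin{observation}\label{obs:basic}
For a monotone norm, the function $t\mapsto\|u+te_i\|$ on $\R_+$ is non-decreasing, $\|e_i\|$-Lipschitz, and unbounded. Also, $u_i\le\|u\|/\|e_i\|\le\rho\|u\|/\|\ones\|$.
\end{observation}

Submodularity enters only through the next standard inequality.

\begin{lemma}\label{lem:marginals}
For a submodular norm, $\sum_{i\in S}\big(\|u_{\le i}\|-\|u_{<i}\|\big)\le\|u_S\|$.
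\end{lemma}

\begin{proof}
For $i\in S$, the vectors $u_{<i}$ and $u_{S\cap[i]}$ have maximum $u_{\le i}$ and minimum $u_{S\cap[i-1]}$. Hence
\[
\|u_{\le i}\|-\|u_{<i}\|\le\|u_{S\cap[i]}\|-\|u_{S\cap[i-1]}\| .
\]
Summed over $i\in S$, the right side telescopes to $\|u_S\|$.
\end{proof}

\section{Online Facility Location with Submodular Norms}\label{sec:ofl}

\subsection{The Algorithm}

Let $\lambda:=2b+1$. On arrival, request $i$ is given a \emph{radius} $r_i\ge0$, which never changes afterwards. With $\br:=(r_1,\dots,r_n)$, its \emph{budget} is
\[
\delta_i:=\|\br_{\le i}\|-\|\br_{<i}\|\ \ge\ 0 .
\]
The budget depends only on $r_1,\dots,r_i$, and $\sum_i\delta_i=\|\br\|$. We say that
\[
\text{request $j$ \emph{supports} the location $q\in\cM$}\qquad\text{if}\qquad\lambda\cdot d(x_j,q)\le r_j .
\]
The algorithm maintains the set $U$ of requests whose budgets are unspent. Initially $U=\emptyset$.

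\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1: serving request $i$.}

\smallskip
Add $i$ to $U$. Raise $r_i$ continuously from $0$, with $\delta_i$ rising accordingly, and stop at the first value at which one of the following holds:
\begin{enumerate}[label=(\alph*),itemsep=2pt,topsep=4pt]
\item $r_i=d(x_i,F_{i-1})$;
\item $i$ supports a location $q$ whose supporters in $U$ have total budget at least $f(q)$.
\end{enumerate}
If (a) holds, assign $x_i$ to its nearest open facility. Otherwise, open a location $q$ as in (b), assign $x_i$ to it, and delete all supporters of $q$ from $U$.
\end{minipage}}
\end{center}

By Observation~\ref{obs:basic}, the values of $r_i$ that satisfy (b) for a given $q$ form a non-empty closed set. Since $\cM$ is finite, a first stopping value exists. If the algorithm opens $q$, then $d(x_i,q)\le r_i<d(x_i,F_{i-1})$, so $q$ is new and is the facility nearest to $x_i$. In both cases,
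\begin{equation}\label{eq:radius}
d_i\ \le\ r_i\ \le\ d(x_i,F_{i-1}).
\end{equation}

\subsection{The Analysis}

\paragraph*{Proof outline for Theorem~\ref{thm:main}}
The algorithm pays at most twice the total budget, so it suffices to bound the budgets. Submodularity handles the requests whose radius is tiny or at most $\lambda d_i^*$. We group the others by their optimal facility $c$ and by the scale of their \emph{radius}, whereas \cite{PRS23} groups by distance to $c$. No member of a group can spend its budget before the last member arrives, because the facility it bought would be too close to that last member. So the whole group's budget is available to buy $c$, and rule (b) keeps it from exceeding $f(c)$. It does not matter which other facilities were bought along the way, or at what prices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each opened facility costs at most the total budget of the requests it deletes from $U$, and no request is deleted twice. So $f(F_n)\le\sum_i\delta_i=\|\br\|$. Also $\|\bd\|\le\|\br\|$ by \eqref{eq:radius}. Therefore
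\begin{equation}\label{eq:alg}
\ALG\le2\|\br\| .
\end{equation}

Set $\varepsilon:=\|\br\|/(2\|\ones\|)$ and $L:=\lceil\log_b(2\rho)\rceil$. By Observation~\ref{obs:basic}, every radius is at most $2\rho\varepsilon\le b^L\varepsilon$. For each $i$, fix $c_i\in F^*$ with $d(x_i,c_i)=d_i^*$. The requests are then partitioned into a \emph{short-distance} set and \emph{long-distance} groups:
\begin{align*}
\SD&:=\{i:\ r_i\le\max(\lambda d_i^*,\varepsilon)\},\\
\LD_c^\ell&:=\{i\notin\SD:\ c_i=c,\ \ b^{\ell-1}\varepsilon<r_i\le b^\ell\varepsilon\}\qquad\text{for }c\in F^*,\ \ell\in[L].
\end{align*}

\begin{claim}\label{clm:sd}
$\sum_{i\in\SD}\delta_i\le\lambda\|\bd^*\|+\frac12\|\br\|$.
\end{claim}

\begin{claim}\label{clm:ld}
$\sum_{j\in\LD_c^\ell}\delta_j\le f(c)$ for every $c\in F^*$ and $\ell\in[L]$.
\end{claim}

Adding up these bounds gives $\|\br\|\le\lambda\|\bd^*\|+\frac12\|\br\|+Lf(F^*)$. With \eqref{eq:alg}, this yields $\ALG\le4Lf(F^*)+4\lambda\|\bd^*\|$, which is the theorem.

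Claim~\ref{clm:sd} follows from Lemma~\ref{lem:marginals}, monotonicity, and the choice of $\varepsilon$:
\[
\sum_{i\in\SD}\delta_i\ \le\ \|\br_{\SD}\|\ \le\ \|\lambda\bd^*+\varepsilon\ones\|\ \le\ \lambda\|\bd^*\|+\tfrac12\|\br\| .
\]

For Claim~\ref{clm:ld}, assume that $G:=\LD_c^\ell$ is non-empty and let $i$ be its last request. By the definition of $G$,
\begin{equation}\label{eq:group}
\lambda\, d(x_j,c)\ <\ r_j\ \le\ b\,r_i\qquad\text{for all }j\in G .
\end{equation}
Suppose that some $j\in G$ was deleted from $U$ before step $i$. Then $j$ supports some $q\in F_{i-1}$, so \eqref{eq:radius} and \eqref{eq:group} give
\[
\lambda r_i\ \le\ \lambda\, d(x_i,q)\ \le\ \lambda\, d(x_i,c)+\lambda\, d(c,x_j)+\lambda\, d(x_j,q)\ <\ r_i+2r_j\ \le\ (1+2b)\,r_i .
\]
This contradicts $\lambda=2b+1$. Hence $G\subseteq U$ while the radius of $i$ is being raised.

The interval $[\lambda\, d(x_i,c),\,r_i)$ is non-empty by \eqref{eq:group}. When the radius of $i$ had a value $t$ in this interval, every member of $G$, including $i$, supported $c$. The algorithm did not stop at $t$, so (b) failed for $q=c$. Since budgets are non-negative,
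\[
\sum_{j\in G\setminus\{i\}}\delta_j+\big(\|\br_{<i}+te_i\|-\|\br_{<i}\|\big)\ <\ f(c).
\]
Letting $t\uparrow r_i$ proves Claim~\ref{clm:ld}.
\end{proof}

\begin{remark}[Infinite metric spaces]\label{rem:infinite}
Finiteness of $\cM$ was used only to ensure that a first stopping value exists. In general, fix $\eta>0$ and let $r_i$ be the infimum of the stopping values. If it is attained, proceed as before. If not, choose $t_i\in(r_i,d(x_i,F_{i-1}))$ at which (b) holds for some $q$, with $(t_i-r_i)\|e_i\|\le\eta\,2^{-i-1}$. Open $q$ and assign $x_i$ to it, but keep the radius $r_i$ and delete from $U$ only the supporters $j<i$ of $q$.

The two claims are unaffected. Their proofs use only three facts about the algorithm: $r_i\le d(x_i,F_{i-1})$, condition (b) fails below $r_i$, and a request leaves $U$ only when a location it supports is opened. Each budget is now charged at most twice, once on arrival and once on deletion. By Observation~\ref{obs:basic}, the overshoots $t_i-r_i$ add at most $\eta/2$ to the opening cost and at most $\eta/2$ to the connection cost. So \eqref{eq:alg} becomes $\ALG\le3\|\br\|+\eta$, and
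\[
\ALG\le6Lf(F^*)+6\lambda\|\bd^*\|+\eta .
\]
In the setting of \cite{PRS23}, the opening costs round to finitely many powers of two. We may then take $\eta=\inf f>0$, which is at most $f(F^*)$, so only the constants in Theorem~\ref{thm:main} change.
\end{remark}

\section{Conclusion}

Once requests pool their budgets, the long-distance analysis for arbitrary opening costs reduces to the triangle inequality along a path with three edges. The same proof removes the randomness and gives the optimal competitive ratio for symmetric submodular norms. It does not answer the following two questions.

(i) \emph{Symmetric Norms.} Is the ratio $O(\log\rho/\log\log\rho)$ achievable for every symmetric norm? The reduction behind Corollary~\ref{cor:sym} already loses a factor of order $\log\rho$ on the connection cost.

(ii) \emph{General Monotone Norms.} Algorithm~1, inequality \eqref{eq:alg}, and Claim~\ref{clm:ld} are valid for every monotone norm. Can another choice of budgets supply a substitute for Claim~\ref{clm:sd}, and so give the polylogarithmic ratio asked for in \cite{PRS23}?

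{\small
\begin{thebibliography}{KMPS25}

\bibitem[Fot07]{Fot07}
D.~Fotakis. A primal-dual algorithm for online non-uniform facility location. \emph{Journal of Discrete Algorithms}, 5(1):141--148, 2007.

\bibitem[Fot08]{Fot08}
D.~Fotakis. On the competitive ratio for online facility location. \emph{Algorithmica}, 50(1):1--57, 2008.

\bibitem[GLR26]{GLR26}
F.~Grandoni, S.~Leonardi, and M.~Russo. Metric facility location under batched random order. arXiv:2611.04920, 2026.

\bibitem[JV01]{JV01}
K.~Jain and V.~V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. \emph{Journal of the ACM}, 48(2):274--296, 2001.

\bibitem[KMPS25]{KMPS25}
T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla. Integral online algorithms for set cover and load balancing with convex objectives. arXiv:2508.18383, 2025.

\bibitem[KMS24]{KMS24}
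T.~Kesselheim, M.~Molinaro, and S.~Singla. Supermodular approximation of norms and applications. arXiv:2406.15180, 2024.

\bibitem[Mey01]{Mey01}
A.~Meyerson. Online facility location. In \emph{FOCS}, pages 426--431, 2001.

\bibitem[NW13]{NW13}
C.~Nagarajan and D.~P. Williamson. Offline and online facility leasing. \emph{Discrete Optimization}, 10(4):361--370, 2013.

\bibitem[PRS23]{PRS23}
K.~Patton, M.~Russo, and S.~Singla. Submodular norms with applications to online facility location and stochastic probing. In \emph{APPROX/RANDOM}, LIPIcs 275, pages 23:1--23:22, 2023. Statement numbers refer to arXiv:2310.04548.

\bibitem[PT26]{PT26}
B.~Peng and Z.~G. Tang. Random-order online facility location beyond uniform opening costs. arXiv:2607.22496, 2026.

\bibitem[Umb15]{Umb15}
S.~Umboh. Online network design algorithms via hierarchical decompositions. In \emph{SODA}, 2015.

\end{thebibliography}
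}

\appendix

\section{Omitted Proof for Symmetric Norms}\label{sec:omitted}

This appendix is not needed for Theorem~\ref{thm:main}. The approximation below is that of \cite[Lemma~2.5 and Remark~2.6]{PRS23}, with minor changes.

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Scale the norm and the opening costs so that $\|e_1\|=1$. For $0\le j\le\lfloor\log\rho\rfloor$, let $m_j$ be the least $m$ with $\|\ones_{\le m}\|\ge2^j$, and define
\[
\|u\|':=\sum_j\frac{2^{j+1}}{m_j}\,\Top_{m_j}(u).
\]
This norm is submodular. Indeed, $\Top_m(u)=\int_0^\infty\min\{m,|\{i:u_i>t\}|\}\,dt$, the set function $S\mapsto\min\{m,|S|\}$ is submodular, and $\vee,\wedge$ act on the sets $\{i:u_i>t\}$ as union and intersection.

We show that $\|u\|\le\|u\|'\le2(\log\rho+1)\|u\|$. By symmetry, assume $u_1\ge\dots\ge u_n$. Averaging $u_{\le m}$ over the cyclic shifts of its first $m$ coordinates gives $\|u\|\ge\|\ones_{\le m}\|\,\Top_m(u)/m$. So each term of $\|u\|'$ is at most $2\|u\|$, which proves the upper bound.

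For the lower bound, fix $k\in[n]$ and let $j:=\lfloor\log\|\ones_{\le k}\|\rfloor$. Then $m_j\le k$, so $\|\ones_{\le k}\|'\ge2^{j+1}\ge\|\ones_{\le k}\|$. Write $u=\sum_ka_k\ones_{\le k}$ with $a_k\ge0$. Since $\|\cdot\|'$ is linear on non-increasing vectors,
\[
\|u\|'=\sum_ka_k\|\ones_{\le k}\|'\ \ge\ \sum_ka_k\|\ones_{\le k}\|\ \ge\ \|u\| .
\]

The parameter of $\|\cdot\|'$ is therefore at most $2\rho(\log\rho+1)$. Run Algorithm~1 on $\|\cdot\|'$ with $b=2$. By Theorem~\ref{thm:main},
\[
f(F_n)+\|\bd\|\ \le\ f(F_n)+\|\bd\|'\ \le\ O(\log\rho)\,f(F^*)+20\|\bd^*\|'\ \le\ O(\log\rho)\big(f(F^*)+\|\bd^*\|\big).\qedhere
\]
\end{proof}

\end{document}
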